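\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Lattice isometries between free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lattice isometry from $FBL[E]$ onto $FBL[F]$ is induced by a linear isometry from $E$ onto $F$ when $E$ has no complemented copy of $\ell_1$, has the Radon--Nikod\'ym property, is an $L_1$-space, or is a nontrivial $\ell_p$-sum with $1<p<\infty$. It follows that $FBL[E\oplus_2\R]$ determines $E$ for every Banach space $E$. We also show that $FBL\langle\LL\rangle$ determines the distributive lattice $\LL$ up to reversal of the order.
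\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

This paper is about recovering the generators of a free Banach lattice from its norm and its order. Scalars are real, and by a \emph{lattice isometry} we mean a surjective linear isometry that preserves the lattice operations.

The free Banach lattice over a set is due to de Pagter and Wickstead \cite{dPW}. Avil\'es, Rodr\'iguez and Tradacete \cite{ART} constructed the free Banach lattice $FBL[E]$ over a Banach space $E$, to which every operator from $E$ into a Banach lattice extends uniquely as a lattice homomorphism of the same norm. It is the Banach lattice of functions on $E^*$ generated by the evaluations $\delta_x(u)=u(x)$, $x\in E$, under the norm
$$\norm{f}=\sup\Big\{\sum_{i=1}^n|f(u_i)| : u_1,\ldots,u_n\in E^*,\ \sup_{x\in B_E}\sum_{i=1}^n|u_i(x)|\leq 1\Big\}.$$
Avil\'es and Rodr\'iguez Abell\'an \cite{AR} defined $FBL\langle\LL\rangle$, for a lattice $\LL$, by the same extension property for bounded lattice homomorphisms on $\LL$. They proved that it has the same description, with $\LL$ in place of $B_E$ and the set $\LL^*$ of lattice homomorphisms $\LL\To[-1,1]$ in place of $E^*$.

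A basic question about these constructions is whether they remember the object that generates them: if $FBL[E]$ and $FBL[F]$ are lattice isometric, are $E$ and $F$ isometric? We consider a stronger property, modelled on the Banach--Stone theorem.

\begin{defn}
A Banach space $E$ is \emph{rigid} if for every Banach space $F$ and every lattice isometry $T:FBL[E]\To FBL[F]$ there is a surjective linear isometry $U:E\To F$ such that $T\delta_x=\delta_{Ux}$ for all $x\in E$.
\end{defn}

The question was studied by Oikhberg, Taylor, Tradacete and Troitsky in \cite[Section 10]{OTTT}. They proved that $T$ has this form when $E^*$ and $F^*$ are smooth, and that $FBL[E]$ determines $E$ when $E^*$ is smooth. They also showed that the answer is negative for free $\infty$-convex Banach lattices. It is negative for complex scalars too \cite{dHT}. Our main result needs no smoothness, and its first two hypotheses do not even depend on the choice of an equivalent norm.

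\begin{thm}\label{main}
A Banach space $E$ is rigid in each of the following cases:
\begin{enumerate}
\item $E$ has no complemented subspace isomorphic to $\ell_1$.
\item $E$ has the Radon--Nikod\'ym property.
\item $E$ is a Banach lattice and the norm of $E^{**}$ is strictly monotone.
\item $E=E_1\oplus_pE_2$, where $E_1,E_2$ are nonzero and $1<p<\infty$.
\end{enumerate}
\end{thm}

A lattice norm is strictly monotone if $0\leq\zeta\leq\xi$ and $\zeta\neq\xi$ imply $\norm{\zeta}<\norm{\xi}$, so (3) applies to every $L_1(\mu)$. Case (1) covers reflexive spaces, Asplund spaces, $C(K)$-spaces and the real spaces underlying $C^*$-algebras. It also covers every space with smooth dual, because $\ell_\infty$ has no equivalent smooth norm \cite{Day}. Case (2) covers all separable dual spaces. As far as we know, the theorem is new even in finite dimension. Case (4) gives a statement about arbitrary Banach spaces.

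\begin{cor}\label{stable}
Two Banach spaces $E$ and $F$ are isometric if and only if $FBL[E\oplus_2\R]$ and $FBL[F\oplus_2\R]$ are lattice isometric.
\end{cor}

We have not been able to decide whether every Banach space is rigid, nor whether the extra dimension in the corollary can always be dropped. For lattices our answer is complete. There is no loss in taking them distributive \cite[Section 3]{AR}. It is known that a lattice and its opposite generate the same Banach lattice: this appears in \cite{AR} for linear orders and in the work of Ben Rjeb and Tradacete \cite{BT} in general. There are no other coincidences.

\begin{thm}\label{lattices}
Let $\LL$ and $\MM$ be distributive lattices and let $T:FBL\langle\LL\rangle\To FBL\langle\MM\rangle$ be a lattice isometry. Then either $T\delta_a=\delta_{\pi(a)}$ for a lattice isomorphism $\pi:\LL\To\MM$, or $T\delta_a=-\delta_{\pi(a)}$ for a lattice isomorphism $\pi:\LL\To\MM^{op}$.
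\end{thm}

As in \cite{OTTT}, we write $T$ as composition with a map $\Phi$ between the duals. In Section~\ref{extreme} we prove that $\Phi$ preserves absolute values at the extreme points of the bidual ball, so that only signs remain to be controlled. A connectedness argument does this for lattices, in Section~\ref{latticesection}, and in cases (2) and (4), in Section~\ref{continuity}. In Section~\ref{ellone} we build a copy of $c_0$ in $E^*$ out of a single change of sign, which gives (1). Section~\ref{monotone} is devoted to (3). That case depends on approximation in the norm of $FBL[E]$, and the example in Section~\ref{example} shows that weak$^*$ continuity would not be enough there.

\section{Absolute values of generators as extreme points}\label{extreme}

In this section $Z$ is either $FBL[E]$ or $FBL\langle\LL\rangle$, and accordingly $\Omega$ is $E^*$ or $\LL^*$. Let $K\subset\R^\Omega$ be the pointwise closure of $\{\delta_x:x\in B_E\}$ or of $\{\delta_a:a\in\LL\}$. It is compact, and in the first case $K=B_{E^{**}}$ by Goldstine's theorem. We fix a lattice isometry $T:Z\To Z'$ onto a free Banach lattice of the same kind, whose associated objects carry a prime.

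By the universal property, the real lattice homomorphisms on $FBL[E]$, and those of norm at most one on $FBL\langle\LL\rangle$, are exactly the evaluations $\ev_u$ at points $u\in\Omega$. Hence there is a bijection $\Phi:\Omega'\To\Omega$ with
$$Tf=f\circ\Phi\qquad(f\in Z).$$
For $c_1,\ldots,c_n\geq0$ and $u_1,\ldots,u_n\in\Omega$, the universal property applied to the map $x\mapsto(c_iu_i(x))_i\in\ell_1^n$ gives
\begin{equation}\label{dualnorm}
\Big\|\sum_ic_i\ev_{u_i}\Big\|_{Z^*}=\max_{\zeta\in K}\sum_ic_i|\zeta(u_i)|.
\end{equation}

Let us call $\xi\in K$ \emph{pure} if every Radon probability $\nu$ on $K$ such that
\begin{equation}\label{dominated}
|\xi(u)|\leq\int_K|\zeta(u)|\,d\nu(\zeta)\qquad\text{for all }u\in\Omega
\end{equation}
is concentrated on $\{\xi,-\xi\}\cap K$. The next lemma says, in effect, that $|\xi|$ is then an order extreme point, in the sense of Oikhberg and Tursi \cite{OT}, of a set that depends only on the Banach lattice $Z$.

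\begin{lem}\label{key}
If $\xi\in K$ is pure, there is $\eta\in K'$ such that $|\xi\circ\Phi|=|\eta|$.
\end{lem}

\begin{proof}
Let $C$ be the set of all $g:\Omega\To[0,\infty)$ such that $\sum c_ig(u_i)\leq\norm{\sum c_i\ev_{u_i}}$ for all finite families of $c_i\geq0$ and $u_i\in\Omega$. It is convex and pointwise compact. The map $g\mapsto g\circ\Phi$ is an affine order isomorphism from $C$ onto $C'$.

By \eqref{dualnorm}, $C$ contains the compact set
$$C_0=\{g:0\leq g\leq|\zeta|\text{ for some }\zeta\in K\}.$$
If $g\in C$, the points $u_i$ are distinct and the $c_i$ are real, then
$$\sum_ic_ig(u_i)\leq\max_{\zeta\in K}\sum_ic_i^+|\zeta(u_i)|=\max_{h\in C_0}\sum_ic_ih(u_i).$$
So $C$ is the closed convex hull of $C_0$, by the Hahn--Banach theorem. The nonnegative functions that lie below $\int|\zeta|\,d\nu(\zeta)$ for some Radon probability $\nu$ form a convex set that contains $C_0$. This set is closed, because the probabilities form a weak$^*$ compact set. Therefore it contains $C$.

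Suppose that $g_1,g_2\in C$ and $|\xi|\leq(g_1+g_2)/2$. Take probabilities $\nu_1,\nu_2$ that dominate $g_1,g_2$ in this way. Their average satisfies \eqref{dominated}, so both are concentrated on $\{\pm\xi\}$. Thus $g_1,g_2\leq|\xi|$, which forces $g_1=g_2=|\xi|$. This shows that $|\xi|$ is an extreme point of $C$ and a maximal element of $C$. The same then holds for $|\xi|\circ\Phi$ in $C'$. By Milman's theorem \cite[Proposition 1.5]{Phelps}, $|\xi|\circ\Phi\leq|\eta|$ for some $\eta\in K'$, and maximality gives equality.
\end{proof}

\begin{lem}\label{extremepure}
When $Z=FBL[E]$, every extreme point $\xi$ of $B_{E^{**}}$ is pure.
\end{lem}

\begin{proof}
If \eqref{dominated} holds, the Hahn--Banach theorem in $L_1(\nu)$ provides a Borel function $h$ with $|h|\leq1$ such that $\xi(u)=\int h(\zeta)\zeta(u)\,d\nu(\zeta)$ for all $u\in E^*$. Add to $\frac{1+h}{2}\nu$ the image of $\frac{1-h}{2}\nu$ under $\zeta\mapsto-\zeta$. The result is a probability with barycenter $\xi$, so it is the Dirac measure at $\xi$ \cite[Proposition 1.4]{Phelps}. Hence $\nu$ is concentrated on $\{\pm\xi\}$.
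\end{proof}

\section{Isometries of $FBL\langle\LL\rangle$}\label{latticesection}

Here we prove Theorem~\ref{lattices}, keeping the notation of Section~\ref{extreme}. Let $\LL^*_0$ be the compact set of $\{0,1\}$-valued elements of $\LL^*$, the two constants included. It separates the points of $\LL$, by the prime ideal theorem.

An element $\zeta\in K$ is determined by its restriction to $\LL_0^*$. Indeed, for $u\in\LL^*$ and $t\in\R$ the indicator $u_t$ of $\{u>t\}$ belongs to $\LL_0^*$, and $\zeta(u_t)$ is $1$ if $\zeta(u)>t$ and $0$ if $\zeta(u)<t$. Notice also that $\zeta$ is increasing, and that $\zeta(s)\in\{0,1\}$ and $\zeta(s-1)=\zeta(s)-1$ for $s\in\LL_0^*$.

We check that each $\delta_a$ is pure. Let $\nu$ satisfy \eqref{dominated} for $\xi=\delta_a$, and let $s\in\LL_0^*$. If $s(a)=1$, taking $u=s$ shows that $\zeta(s)=1$ on the support of $\nu$. If $s(a)=0$, taking $u=s-1$ shows that $\zeta(s)=0$ there. So the support of $\nu$ is $\{\delta_a\}$.

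By Lemma~\ref{key}, $|T\delta_a|=|\eta|$ for some $\eta\in K'$. We claim that $\eta=\delta_b$ for some $b\in\MM$. This is the usual compactness argument of Priestley duality. On $\MM_0^*$ the function $\eta$ agrees with the continuous function $|T\delta_a|$, so the sets
$$A=\{s\in\MM_0^*:\eta(s)=1\},\qquad B=\{s\in\MM_0^*:\eta(s)=0\}$$
are compact. They contain the constants $1$ and $0$ respectively. If $s\in A$ and $s'\in B$, then $s\not\leq s'$, so at some element of $\MM$ we have $s=1$ and $s'=0$. By compactness of $B$, a finite infimum $b_s$ of such elements satisfies $s(b_s)=1$ and $s'(b_s)=0$ for all $s'\in B$. By compactness of $A$, a finite supremum $b$ of elements $b_s$ satisfies $\eta=\delta_b$ on $\MM_0^*$, and hence on $\MM^*$.

Thus $|T\delta_a|=|\delta_{\pi(a)}|$ for a unique $\pi(a)\in\MM$. The same argument for $T^{-1}$ shows that $\pi$ is a bijection. For $b\in\MM$, the sets $\{y\in\MM^*:y(b)>0\}$ and $\{y\in\MM^*:y(b)<0\}$ are connected, since they are star-shaped around the constants $1$ and $-1$. So $T\delta_a$ is one of $\pm\delta_{\pi(a)}$, $\pm|\delta_{\pi(a)}|$. As $\delta_a$ is neither positive nor negative, we get
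$$T\delta_a=\theta(a)\delta_{\pi(a)},\qquad\theta(a)\in\{-1,1\}.$$
Now $\theta=\Phi(1)$ and $-\theta=\Phi(-1)$ both belong to $\LL^*$, so both are increasing. It follows that $\theta(a)=\theta(a\vee a')=\theta(a')$ for all $a,a'$. Since $T$ preserves the lattice operations, $\pi$ preserves them if $\theta=1$ and interchanges them if $\theta=-1$. This proves Theorem~\ref{lattices}.

\section{Linearity from continuity}\label{continuity}

From now on $T:FBL[E]\To FBL[F]$ is a lattice isometry, $\Phi:F^*\To E^*$ is the associated bijection, and $\Psi=\Phi^{-1}$. Since $\norm{\ev_u}=\norm{u}$, both maps preserve norms. We have $\Phi(y)(x)=T\delta_x(y)$, and the elements of $FBL[F]$ are positively homogeneous and weak$^*$ continuous on bounded sets. So $\Phi$ has these two properties, and so does $\Psi$.

To prove Theorem~\ref{main} it is enough to show that $\Phi$ is linear. In that case each $T\delta_x$ is a linear functional that is weak$^*$ continuous on $B_{F^*}$, so it equals $\delta_{Ux}$ for some $Ux\in F$. Then $U^*=\Phi$, and $U$ is a surjective isometry.

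Let $\mathcal{K}$ be the set of pairs $(\xi,\eta)\in B_{E^{**}}\times B_{F^{**}}$ such that $|\xi\circ\Phi|=|\eta|$, or equivalently $|\eta\circ\Psi|=|\xi|$. By Lemmas~\ref{key} and~\ref{extremepure}, applied to $T$ and $T^{-1}$, every extreme point of either ball occurs in some pair of $\mathcal{K}$. In particular,
\begin{equation}\label{norming}
\norm{u}=\max_{(\xi,\eta)\in\mathcal{K}}|\xi(u)|,\qquad\norm{y}=\max_{(\xi,\eta)\in\mathcal{K}}|\eta(y)|\qquad(u\in E^*,\ y\in F^*).
\end{equation}

We use the following remark. Suppose that a continuous function $h$ on a Banach space takes both signs, and that $|h|=|\eta|$ for a bounded linear functional $\eta$. Then $h=\pm\eta$, because $h$ has constant sign on each of the half-spaces $\{\eta>0\}$ and $\{\eta<0\}$. The difficulty in applying it is that $\xi\circ\Phi$ need not be continuous when $\xi\notin E$.

\begin{prop}\label{preserved}
If the points of $B_E$ that are extreme in $B_{E^{**}}$ span a dense subspace of $E$, then $E$ is rigid.
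\end{prop}

\begin{proof}
For such a point $x\neq0$, the remark applies to $h=T\delta_x$. So $y\mapsto\Phi(y)(x)$ is linear for all $x$ in a dense subspace of $E$, and $\Phi$ is linear.
\end{proof}

This gives case (2) of Theorem~\ref{main}. If $E$ has the Radon--Nikod\'ym property, then $B_E$ is the closed convex hull of its strongly exposed points \cite[Chapter VII]{DU}, and by Goldstine's theorem these points are exposed in $B_{E^{**}}$.

\begin{lem}\label{criterion}
Suppose that for a norm dense set of pairs $(u,v)\in E^*\times E^*$, the curve $t\mapsto\Psi(u+tv)$ is norm continuous at all but finitely many points of $[-1,1]$. Then $\Psi$ is linear.
\end{lem}

\begin{proof}
Take such a pair and an open interval on which the curve is continuous. For $(\xi,\eta)\in\mathcal{K}$, the function $\eta(\Psi(u+tv))$ is continuous on that interval and has absolute value $|\xi(u)+t\xi(v)|$, so it is $\norm{v}$-Lipschitz. By \eqref{norming} the curve is $\norm{v}$-Lipschitz on the interval, and by weak$^*$ continuity also on its closure. Therefore
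$$\norm{\Psi(u+v)-\Psi(u-v)}\leq2\norm{v}.$$
By density and weak$^*$ continuity, this holds for all $u$ and $v$. So $\Psi$ is norm continuous. The remark now shows that $\eta\circ\Psi$ is linear for every $(\xi,\eta)\in\mathcal{K}$, and these $\eta$ separate the points of $F^*$.
\end{proof}

We turn to case (4). Let $E=E_1\oplus_pE_2$, and write $\Phi=(\Phi_1,\Phi_2)$ with $\Phi_i:F^*\To E_i^*$. If $\xi_i$ is an extreme point of $B_{E_i^{**}}$ for $i=1,2$, then $\xi_1$, $\xi_2$ and $2^{-1/p}(\xi_1+\xi_2)$ are extreme in $B_{E^{**}}$, by strict convexity of $\ell_p^2$. Let $\eta_1,\eta_2,\eta_3$ be paired with them in $\mathcal{K}$. Then
$$2\,\xi_1(\Phi_1y)\,\xi_2(\Phi_2y)=2^{2/p}\eta_3(y)^2-\eta_1(y)^2-\eta_2(y)^2,$$
and consequently
$$\big|\xi_1(\Phi_1y)\xi_2(\Phi_2y)-\xi_1(\Phi_1y')\xi_2(\Phi_2y')\big|\leq3\norm{y-y'}(\norm{y}+\norm{y'}).$$
By the Krein--Milman theorem, applied in each variable, this inequality holds for all $\xi_i\in B_{E_i^{**}}$. Hence $y\mapsto\Phi_2(y)(x)\,\Phi_1(y)$ is norm continuous for each $x\in E_2$. The scalar factor is continuous, so $\Phi_1$ is norm continuous wherever $\Phi_2\neq0$. The same is true with the indices interchanged.

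The set $N_i=\{\Phi_i=0\}$ is the intersection of the kernels of all the possible $\eta_i$. It is therefore a closed subspace of $F^*$, and it is proper because $\Phi$ is onto. If $y$ belongs to the dense set $F^*\setminus(N_1\cup N_2)$, a line through $y$ meets $N_1\cup N_2$ in at most two points, and $\Phi$ is norm continuous at all the others. Lemma~\ref{criterion}, applied to $T^{-1}$, shows that $\Phi$ is linear. This proves (4).

\begin{proof}[Proof of Corollary~\ref{stable}]
By (4), we only need to see that $E$ and $F$ are isometric when a Banach space decomposes both as $E\oplus_2\R a$ and as $F\oplus_2\R b$, with $\norm{a}=\norm{b}=1$. Let $a^*$ and $b^*$ be the coefficient functionals of $a$ and $b$, whose kernels are $E$ and $F$. We have
$$\norm{z+ta}^2=\norm{z}^2+2ta^*(z)+t^2,$$
and likewise for $b$. If $b=\pm a$, this gives $E=F$. Otherwise $H=\operatorname{span}\{a,b\}$ is a Euclidean plane, on which $a^*$ and $b^*$ are the inner products with $a$ and $b$. So $G=E\cap F$ is a complement of $H$. For $g\in G$ and $h\in H$, the quantity $\norm{g+h}^2-\norm{h}^2$ does not change when a multiple of $a$ or of $b$ is added to $h$. Hence it equals $\norm{g}^2$, and both $E$ and $F$ are isometric to $G\oplus_2\R$.
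\end{proof}

\section{Changes of sign and complemented copies of $\ell_1$}\label{ellone}

This section contains the proof of case (1) of Theorem~\ref{main}. For $u,v\in E^*$ define
$$S(u,v)=\Phi\Big(\frac{\Psi(u+v)+\Psi(u-v)}{2}\Big),\qquad D(u,v)=\Phi\Big(\frac{\Psi(u+v)-\Psi(u-v)}{2}\Big).$$
These maps are positively homogeneous and weak$^*$ continuous on bounded sets, and $S(u,0)=u$, $D(u,0)=0$. If $\Phi$ were linear, they would just return $u$ and $v$.

For $(\xi,\eta)\in\mathcal{K}$ there are signs $\theta_\pm$ with $\eta(\Psi(u\pm v))=\theta_\pm\,\xi(u\pm v)$. Therefore
\begin{equation}\label{swap}
\big(|\xi(S(u,v))|,\,|\xi(D(u,v))|\big)=
\begin{cases}
(|\xi(u)|,|\xi(v)|)&\text{if }\theta_+=\theta_-,\\
(|\xi(v)|,|\xi(u)|)&\text{if }\theta_+\neq\theta_-.
\end{cases}
\end{equation}

\begin{lem}\label{bisect}
If $\norm{D(u,v)}>\norm{v}$, then for every integer $k\geq1$ there is a point $p_k$ in the segment from $u-v$ to $u+v$ such that
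$$\norm{D(p_k,v/k)}\geq\norm{D(u,v)}-\norm{v}.$$
\end{lem}

\begin{proof}
Choose $(\xi,\eta)\in\mathcal{K}$ with $|\xi(D(u,v))|=\norm{D(u,v)}$. We must be in the second case of \eqref{swap}, so $|\xi(u)|=\norm{D(u,v)}$. Hence $|\xi(p)|\geq\norm{D(u,v)}-\norm{v}>0$ for every $p$ in the segment, and the sign $\eta(\Psi p)/\xi(p)$ is different at its two ends. Divide the segment into $k$ equal parts. The sign is different at the two ends of one of them, and by \eqref{swap} its midpoint can be taken as $p_k$.
\end{proof}

Suppose that $\Psi$ is not linear. By Lemma~\ref{criterion} it is not $1$-Lipschitz, so $\norm{D(u,v)}>\norm{v}$ for some $u,v$. We construct sequences $(u_n)$, $(v_n)$ and $(w_n)$ in $E^*$ such that
\begin{enumerate}
\item[(a)] $\norm{v_n}\leq2^{-n}$ and $\norm{D(u_n,v_n)}>2+2^{1-n}$,
\item[(b)] $\norm{w_n}\geq3/4$,
\item[(c)] $|\xi(w_n)|+|\xi(u_{n+1})|\leq|\xi(u_n)|+2^{2-n}$ for all $(\xi,\eta)\in\mathcal{K}$.
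\end{enumerate}
Lemma~\ref{bisect} with $k$ large, followed by multiplication by a positive scalar, gives $u_1$ and $v_1$.

Given $u_n$ and $v_n$, the same lemma provides points $p_k$ in the segment from $u_n-v_n$ to $u_n+v_n$ with $\norm{D(p_k,v_n/k)}>2+2^{-n}$. Put $v_{n+1}=v_n/2$ and
$$z_k=\tfrac12\big(p_k-S(p_k,v_n/k)\big).$$
The sequence $(z_k)$ is bounded. It is weak$^*$ null, because the segment is compact and $S(p,0)=p$. The function $\norm{D(\cdot,v_{n+1})}$ is weak$^*$ lower semicontinuous on bounded sets, so we can fix $k$ with
$$\norm{D(p_2-z_k,v_{n+1})}>2+2^{-n}.$$
Set $w_n=z_k$ and $u_{n+1}=p_2-z_k$. Then (a) holds for $n+1$.

Write $s=S(p_k,v_n/k)$. For some $(\xi,\eta)\in\mathcal{K}$ we have $|\xi(D(p_k,v_n/k))|>2$. Then \eqref{swap} gives $|\xi(p_k)|>2$ and $|\xi(s)|\leq1/2$, which proves (b). For an arbitrary pair in $\mathcal{K}$, \eqref{swap} gives
\begin{align*}
|\xi(w_n)|+|\xi(p_k-w_n)|&=\tfrac12|\xi(p_k-s)|+\tfrac12|\xi(p_k+s)|\\
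&=\max\{|\xi(p_k)|,|\xi(s)|\}\leq|\xi(p_k)|+2^{-n}.
\end{align*}
Since $\norm{p_k-u_n}\leq2^{-n}$ and $\norm{p_k-p_2}\leq2^{1-n}$, we obtain (c).

Adding up the inequalities (c), we get $\sum_n|\xi(w_n)|\leq\norm{u_1}+4$ for all $(\xi,\eta)\in\mathcal{K}$. By \eqref{norming}, the finite sums $\sum\pm w_n$ are uniformly bounded. So $\sum w_n$ is weakly unconditionally Cauchy, and by (b) it does not converge. By the theorems of Bessaga and Pe\l czy\'nski \cite[Propositions 2.e.4 and 2.e.8]{LT}, $E^*$ contains $c_0$ and therefore $E$ contains a complemented copy of $\ell_1$. This proves (1).

\section{Banach lattices with strictly monotone bidual}\label{monotone}

In this section $E$ is a Banach lattice and the norm of $E^{**}$ is strictly monotone. Every principal ideal of $E^*$ can be identified with a space $C(Q)$, so that its positive generator becomes the constant $1$. The compact space $Q$ is totally disconnected, since $E^*$ is Dedekind complete. By a \emph{step function} we mean an element of $C(Q)$ with finite range, and \emph{partitions} of $Q$ are finite and consist of clopen sets. Our goal is the following statement.

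\begin{prop}\label{midpoint}
If $u,v\in E^*$ and $|v|\leq|u|/2$, then $S(u,v)=u$.
\end{prop}

Let us see that it implies case (3) of Theorem~\ref{main}. The pairs $(u,v)$ of step functions in a common principal ideal are dense in $E^*\times E^*$. For such a pair, all but finitely many $t$ have the property that $|hv|\leq|u+sv|/2$ whenever $s$ is close to $t$ and $h$ is small. By the proposition, the curve $s\mapsto\Psi(u+sv)$ preserves midpoints near $t$. Being weak$^*$ continuous, it is affine near $t$, and Lemma~\ref{criterion} applies.

We need two lemmas. The map $\Theta=(S,D)$ is a bijection of $E^*\times E^*$, and the first coordinate of its inverse is
$$R(a,b)=\tfrac12\big(\Phi(\Psi a+\Psi b)+\Phi(\Psi a-\Psi b)\big).$$

\begin{lem}\label{pointwise}
If $(s,d)=\Theta(a,b)$, then $|s|\vee|d|=|a|\vee|b|$ and $|s|\wedge|d|=|a|\wedge|b|$.
\end{lem}

\begin{proof}
Let $C(Q)$ be a principal ideal containing $a,b,s,d$. Take $q\in Q$ and a clopen neighborhood $A$ of $q$, and let $P$ be the projection of $E^*$ onto the band generated by $1_A$. Choose an extreme point $\xi$ of $B_{E^{**}}$ with $\xi(1_A)=\norm{1_A}$. Then $\norm{P^*\xi}=1$ and $|\xi|=|P^*\xi|+|\xi-P^*\xi|$, so $\xi=P^*\xi$ by strict monotonicity. For $h\in C(Q)$ it follows that $\xi(h)=\xi(h1_A)$, and therefore
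$$\Big|\frac{\xi(h)}{\norm{1_A}}-h(q)\Big|\leq\sup_{q'\in A}|h(q')-h(q)|.$$
Letting $A$ shrink to $q$ in \eqref{swap}, we find that $|s(q)|,|d(q)|$ are the numbers $|a(q)|,|b(q)|$ in some order.
\end{proof}

In particular, $\Theta$ and $\Theta^{-1}$ map $C(Q)\times C(Q)$ into itself for every principal ideal $C(Q)$, and both $|S(a,b)|$ and $|R(a,b)|$ are at most $|a|\vee|b|$.

\begin{lem}\label{approx}
Let $x\in E$ and $\varepsilon>0$, and let $f(a,b)$ be $S(a,b)(x)$ or $R(a,b)(x)$. There are a finite set $G\subset E$, a constant $L$ and $w\in E_+$ with $\norm{w}<\varepsilon$ such that, for all $a,b,a',b'\in E^*$,
\begin{align*}
|f(a,b)-f(a',b')|\leq{}&L\sum_{z\in G}\big(|(a-a')(z)|+|(b-b')(z)|\big)\\
&+(|a|+|b|+|a'|+|b'|)(w).
\end{align*}
\end{lem}

\begin{proof}
We first check that $f\in FBL[E\oplus_1E]$. By the universal property, composition with the adjoint of an operator is a homomorphism between the corresponding free Banach lattices. In particular, sending $(x_1,x_2)$ to the function $(y_1,y_2)\mapsto T\delta_{x_1}(y_1)+T\delta_{x_2}(y_2)$ defines an operator from $E\oplus_1E$ into $FBL[F\oplus_1F]$. Evaluating at points, we see that its extension to $FBL[E\oplus_1E]$ is composition with $\Phi\times\Phi$. The same applies to $\Psi\times\Psi$. Both $\Theta$ and $\Theta^{-1}$ are composed of these two maps and adjoint operators, so composition with them preserves $FBL[E\oplus_1E]$. Hence $f$ belongs to this space.

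Write $f=g+h$, where $g$ is a lattice-linear expression in finitely many generators and $\norm{h}<\varepsilon$. The function $g$ accounts for the first term of the estimate. For $h$ we use Oikhberg's theorem \cite[Section 2]{O} that the unit ball of $FBL[X]$ is the closure of the set of its elements that are dominated in absolute value by a finite sum $\sum|\delta_{z_j}|$ with $z_j\in X$ and $\sum\norm{z_j}\leq1$. By successive approximation, there is a sequence $z_j=(x_j,x_j')$ in $E\oplus_1E$ with $|h|\leq\sum_j|\delta_{z_j}|$ and $\sum_j\norm{z_j}<\varepsilon$. Then $|h(a,b)|\leq(|a|+|b|)(w)$ for $w=\sum_j(|x_j|+|x_j'|)$.
\end{proof}

We now prove Proposition~\ref{midpoint}. The idea is to move the mass of $u$ and $v$ onto finitely many very small sets. On each of them a change of sign has to be almost total or almost absent, so it cannot develop continuously.

Let $C(Q)$ be the ideal generated by $|u|$. Then $u$ is a function with values $\pm1$, and $|v|\leq1/2$. By weak$^*$ continuity we may assume that $v$ is a step function. Fix $x_0\in E_+$. It is enough to prove that $|u-S(u,v)|(x_0)=0$. Since $|S(u,v)|\leq|u|$, we may assume that $|u|(x_0)>0$.

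\emph{Step 1: a reference measure.} Each $x\in E$ defines a measure $\mu_x$ on $Q$ by $\int a\,d\mu_x=a(x)$. We have $|\mu_x|\leq\mu_{|x|}$ and $\norm{\mu_x}\leq\norm{u}\norm{x}$. Let $M$ be the norm closure of $\{\mu_x:x\in E\}$.

Let $x\geq0$ and let $\tau\in C(Q)$ take the values $\pm1$. If $|x'|\leq x$, then $\mu_x-\tau\mu_{x'}$ is a positive measure, so
$$\norm{\tau\mu_x-\mu_{x'}}=|\tau|(x)-\tau(x').$$
By the Riesz--Kantorovich formula, this can be made arbitrarily small. Hence $\varphi\mu_x\in M$ for every step function $\varphi$.

By a countable recursion, we find a set $\Gamma=\{x_0,x_1,\ldots\}\subset E$ such that, for every $x\in\Gamma$ and $\varepsilon>0$, there is $x'\in\Gamma$ with $\|u\mu_{|x|}-\mu_{x'}\|<\varepsilon$, and Lemma~\ref{approx} holds for $x$ and $\varepsilon$ with $G\subset\Gamma$. Let $\lambda=\sum_kt_k\mu_{|x_k|}$, where the $t_k>0$ are chosen so that $\lambda$ is a probability. Then $\mu_x\ll\lambda$ for $x\in\Gamma$, the measure $u\lambda$ is in the closed linear span of $\{\mu_x:x\in\Gamma\}$, and $\varphi\lambda\in M$ for every step function $\varphi$.

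Call a function $f:C(Q)\times C(Q)\To\R$ \emph{tame} if for every $\varepsilon>0$ there are a partition $\mathcal{P}$ and a positive measure $\nu$ with $\nu(Q)<\varepsilon$ such that
\begin{equation}\label{tame}
|f(a,b)-f(a',b')|\leq\int(|a|+|b|+|a'|+|b'|)\,d\nu
\end{equation}
whenever $\int_I(a-a')\,d\lambda=\int_I(b-b')\,d\lambda=0$ for all $I\in\mathcal{P}$. Any finer partition then works as well.

For $x\in\Gamma$, the functions $\int S(a,b)\,d\mu_x$ and $\int R(a,b)\,d\mu_x$ are tame. Indeed, in Lemma~\ref{approx} we approximate each $\mu_z$, $z\in G$, in norm by a measure $\varphi_z\lambda$ with $\varphi_z$ a step function. We then take a partition on whose sets all $\varphi_z$ are constant, and $\nu=\mu_w+L\sum_z|\mu_z-\varphi_z\lambda|$. Because $|S(a,b)|,|R(a,b)|\leq|a|+|b|$, the measures $\mu$ for which $\int S(a,b)\,d\mu$ and $\int R(a,b)\,d\mu$ are tame form a closed subspace. We conclude that
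$$f(a,b)=\int uS(a,b)\,d\lambda\qquad\text{and}\qquad f'(a,b)=\int uR(a,b)\,d\lambda$$
are tame. Since $|u-S(u,v)|=1-uS(u,v)$ and $\lambda\geq t_0\mu_{x_0}$, it only remains to show that $f(u,v)\geq1$.

\emph{Step 2: concentration.} Fix $\varepsilon>0$ and take $\mathcal{P}$ and $\nu$ for $f$, with $u$ and $v$ constant on each set of $\mathcal{P}$. Below, $I$ runs over the sets of $\mathcal{P}$ with $\lambda(I)>0$. Choose $\varepsilon'>0$ such that $24\varepsilon'$ is smaller than $\varepsilon$ and than every $\lambda(I)$. Take $\mathcal{P}'$ and $\nu'$ for $f'$ and $\varepsilon'$, with $\mathcal{P}'$ finer than $\mathcal{P}$.

The measure $\kappa=\nu/\varepsilon+\nu'/\varepsilon'$ has mass less than $2$. Each $I$ contains a set $I'\in\mathcal{P}'$ with $\lambda(I')>0$ and $\kappa(I')/\lambda(I')\leq\kappa(I)/\lambda(I)$. Put
$$g=\sum_I\frac{\lambda(I)}{\lambda(I')}1_{I'}.$$
Then $\int g\,d\nu<2\varepsilon$ and $\int g\,d\nu'<2\varepsilon'$. The pairs $(u,v)$ and $(gu,gv)$ have the same integrals on the sets of $\mathcal{P}$, so \eqref{tame} gives
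\begin{equation}\label{sparse}
|f(u,v)-f(gu,gv)|\leq\tfrac32\int(1+g)\,d\nu<5\varepsilon.
\end{equation}

\emph{Step 3: connectedness.} For $0\leq t\leq1$ let $(s_t,d_t)=\Theta(gu,tgv)$. By Lemma~\ref{pointwise}, $|s_t|\vee|d_t|=g$ and $|s_t|+|d_t|\leq\frac32g$. Define
$$\alpha_I(t)=\frac1{\lambda(I)}\int_{I'}us_t\,d\lambda,\qquad\beta_I(t)=\frac1{\lambda(I)}\int_{I'}d_t\,d\lambda.$$
These numbers lie in $[-1,1]$ and satisfy $|\alpha_I(t)|+|\beta_I(t)|\leq\frac32$. The function $\alpha_I$ is continuous, because $s_t$ is weak$^*$ continuous in $t$ and bounded in $C(Q)$, and $1_{I'}u\lambda\in M$. Moreover $\alpha_I(0)=1$.

The functions
$$\bar s_t=\sum_I\alpha_I(t)\,ug1_{I'},\qquad\bar d_t=\sum_I\beta_I(t)\,g1_{I'}$$
have the same integrals as $s_t$ and $d_t$ on the sets of $\mathcal{P}'$. Hence
$$|f'(s_t,d_t)-f'(\bar s_t,\bar d_t)|\leq3\int g\,d\nu'<6\varepsilon'.$$
Now $R(s_t,d_t)=gu$, so $f'(s_t,d_t)=1$. On the other hand, $f'(\bar s_t,\bar d_t)\leq\int|\bar s_t|\vee|\bar d_t|\,d\lambda$. Therefore
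\begin{equation}\label{allornothing}
\sum_I\lambda(I)\big(1-\max\{|\alpha_I(t)|,|\beta_I(t)|\}\big)<6\varepsilon'.
\end{equation}
All the terms are nonnegative, so by the choice of $\varepsilon'$ each maximum is greater than $\frac34$. Since $|\alpha_I(t)|+|\beta_I(t)|\leq\frac32$, the function $\alpha_I$ never takes the value $\frac34$. By continuity $\alpha_I(1)>\frac34$, and so for $t=1$ the maximum in \eqref{allornothing} is $\alpha_I(1)$. We get
$$f(gu,gv)=\sum_I\lambda(I)\alpha_I(1)>1-6\varepsilon'>1-\varepsilon.$$
Together with \eqref{sparse}, this yields $f(u,v)>1-6\varepsilon$. As $\varepsilon$ was arbitrary, Proposition~\ref{midpoint} follows, and the proof of Theorem~\ref{main} is complete.

\section{A nonlinear map that preserves the free norm}\label{example}

In cases (1), (2) and (4) we only used that $\Phi$ is a positively homogeneous bijection that preserves the quantities $\sup_{\norm{x}\leq1}\sum_i|u_i(x)|$ and is a weak$^*$ homeomorphism on bounded sets. We finish by showing that in case (3) these properties do not imply linearity. The construction imitates the reflection of a path at a stopping time.

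\begin{prop}
Let $E=L_1[0,1]\oplus_1\R$. There is a nonlinear, positively homogeneous involution $\Phi$ of $E^*$ that is weak$^*$ continuous on bounded sets and satisfies $|\Phi u|=|u|$ for all $u\in E^*$.
\end{prop}

\begin{proof}
For $(h,a)\in L_\infty[0,1]\oplus_\infty\R$, let $H(t)=\int_0^th$ and let $\tau$ be the least solution in $[0,1]$ of
\begin{equation}\label{stopping}
\int_0^\tau|H(t)|\,dt=(1-\tau)|a|.
\end{equation}
Define $\Phi(h,a)=(h1_{[0,\tau]}-h1_{(\tau,1]},a)$. This map is positively homogeneous and preserves absolute values. It is an involution, because it does not change $\tau$. It is not additive, since $\Phi(1,0)=(-1,0)$ and $\Phi(0,1)=(0,1)$, while $\tau>0$ for $(1,1)$.

A bounded sequence $(h_n,a_n)$ converges weak$^*$ to $(h,a)$ exactly when $a_n\to a$ and $H_n\to H$ uniformly. The primitive of the first coordinate of $\Phi(h_n,a_n)$ is $2H_n(t\wedge\tau_n)-H_n(t)$. Every cluster point $\tau'$ of $(\tau_n)$ solves \eqref{stopping}. If $a\neq0$, the solution is unique and $\tau'=\tau$. If $a=0$, then $\tau=0$ and $H$ vanishes on $[0,\tau']$. In both cases these primitives converge uniformly to $2H(t\wedge\tau)-H(t)$, as required.
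\end{proof}

For this space $E$ we have $\sup_{\norm{x}\leq1}\sum_i|u_i(x)|=\norm{\sum_i|u_i|}$. So composition with $\Phi$ preserves the formula for the free norm, as well as weak$^*$ continuity on bounded sets. By Theorem~\ref{main}, it nevertheless fails to map $FBL[E]$ into itself. Any proof that all Banach spaces are rigid would thus have to use more about the functions of $FBL[E]$ than their continuity and their norm, as we did in Lemma~\ref{approx}.

\end{document}
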